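\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Light}{\operatorname{Light}}
\newcommand{\Good}{\operatorname{Good}}

\begin{document}
\title[Large deviations for the average degree forcing a minor]{Large deviations for the\\ average degree forcing a minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(H)$ be the average degree that forces $H$ as a minor. Norin, Reed, Thomason and Wood proved that a random graph $H$ with $t$ vertices and large average degree $d$ satisfies $f(H)\geq(1-\eps)\lambda t\sqrt{\ln d}$ with failure probability less than $c^t$, where $\lambda=0.63817\dots$. We determine this failure probability up to a factor $e^{o(td)}$. For fixed $x\in(0,1]$ and $1\ll d\ll t$, the probability that $f(H)<x\lambda t\sqrt{\ln d}$ is $(x+o(1))^{td}$, and a corresponding estimate holds for all $t\geq d+1$. For a random $d$-regular graph with $t\geq e^d$ and $x<1$, the probability is instead $\exp(-td^{2-x^2+o(1)})$. We also show that the minimum of $f(H)$ over all $d$-regular graphs on $t$ vertices is $(\lambda+o(1))\,t\sqrt{\ln(d/\ln t)}$ as $d/\ln t\to\infty$.
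\end{abstract}

\maketitle

\section{Introduction}

For a graph $H$, let $f(H)$ be the infimum of the real numbers $D$ such that $H$ is a minor\footnote{That is, there are pairwise disjoint connected \emph{branch sets} $X_v$, for $v\in V(H)$, with an edge between $X_u$ and $X_v$ whenever $uv\in E(H)$.} of every graph with average degree at least $D$. Mader~\cite{Mader67} showed that $f(H)$ is finite. Kostochka~\cite{Kostochka84} and Thomason~\cite{Thomason84} found the order of magnitude of $f(K_t)$, and Thomason~\cite{Thomason01} later proved that $f(K_t)=(\lambda+o(1))\,t\sqrt{\ln t}$, where
\[
\lambda:=\max_{z>0}\frac{1-e^{-z}}{\sqrt z}=0.63817\ldots.
\]
Myers and Thomason~\cite{MT05} showed that $f(H)=(\lambda+o(1))\,t\sqrt{\ln d}$ for almost every graph, and for every regular graph, with $t$ vertices and average degree $d\geq t^\tau$, where $\tau>0$ is fixed. For sparser graphs, Reed and Wood~\cite{RW16} proved an upper bound of order $t\sqrt{\ln d}$. The typical value was settled by the next two theorems, due to Norin, Reed, Thomason and Wood and to Thomason and Wales. Write $H\in\mathcal G(t,m)$ if $H$ is chosen uniformly from the graphs with vertex set $[t]:=\{1,\dots,t\}$ and $m$ edges. Whenever a graph is to have $td/2$ edges, we assume that $td$ is even.

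\begin{thm}[\cite{NRTW}]\label{NRTW}
For all $\eps,c\in(0,1)$ there exists $d_0$ such that for all integers $d\geq d_0$ and $t\geq d+1$, if $H\in\mathcal G(t,td/2)$ then
\[
\PP\bigl(f(H)<(1-\eps)\lambda\,t\sqrt{\ln d}\,\bigr)<c^t.
\]
\end{thm}

\begin{thm}[\cite{TW}]\label{TW}
For every $\eps>0$ there exists $d_0$ such that every graph $H$ with $t$ vertices and average degree $d\geq d_0$ satisfies $f(H)\leq(1+\eps)\lambda\,t\sqrt{\ln d}$.
\end{thm}

Wales~\cite{Wales} extended both theorems to graphs with prescribed densities between a bounded number of parts, with an exceptional proportion of at most $2^{-t}$.

By Theorem~\ref{TW}, the constant $\lambda$ in Theorem~\ref{NRTW} is optimal. This paper finds the optimal probability. One way for $f(H)$ to be only $x$ times its typical value is for all the edges of $H$ to lie among the first $xt$ vertices. We prove that, to exponential order, no other way is more likely. For $H\in\mathcal G(t,td/2)$, let $\pi(y)$ be the probability that both ends of every edge of $H$ are at most $yt$. Thus $\pi(y)=0$ for $y\leq0$, and $\pi(y)=1$ for $y\geq1$, and otherwise
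\[
\pi(y)=\binom{\binom{\lfloor yt\rfloor}{2}}{td/2}\bigg/\binom{\binom t2}{td/2}\leq y^{td}.
\]
Throughout, let $\theta:=\ln\ln d/\ln d$.

\begin{thm}\label{main}
For every $\eps\in(0,1)$ there exists $d_0$ such that for all integers $d\geq d_0$ and $t\geq d+1$, and every $x\in(0,1]$, if $H\in\mathcal G(t,td/2)$ then
\[
\pi\Bigl((1-\eps)x-\frac{5}{\sqrt{\ln d}}\Bigr)\;\leq\;\PP\bigl(f(H)<x\lambda\,t\sqrt{\ln d}\,\bigr)\;\leq\;\pi\bigl((1+4\theta)x\bigr).
\]
In particular, if $x$ is fixed, $d\to\infty$ and $d/t\to0$, then this probability is $(x+o(1))^{td}$.
\end{thm}

So $c^t$ in Theorem~\ref{NRTW} can be replaced by $(1-\eps+o(1))^{td}$, and for $d=o(t)$ by nothing smaller. Taking $x=1-5\theta$ also gives an explicit error term: with probability at least $1-e^{-\theta td}$ we have $f(H)\geq(1-5\theta)\lambda t\sqrt{\ln d}$.

Theorem~\ref{NRTW} is proved by exhibiting one host graph, a blowup of a random graph, that is unlikely to contain $H$ as a minor. The calculation in \cite{NRTW} gives a failure probability of $\exp(-td^{1-x^2+o(1)})$, and no single host with linear connectivity does better (see the note after Lemma~\ref{dense}). We use the same kind of host, but test $H$ against a long sequence of them, choosing each in response to the way $H$ was found in its predecessors. The outcome is the following deterministic statement. It is a container theorem in the sense of \cite{KW82,BMS15,ST15}, and it makes no assumption about the number of edges of $H$.

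\begin{thm}\label{containers}
For every sufficiently large integer $d$, every integer $t\geq d$ and every $x>0$, there is a family $\mathcal C$ of at most $\exp(td/\ln d)$ graphs on $[t]$, each with at most $(1+7\theta)x^2t^2/2$ edges, such that every graph $H$ on $[t]$ with $f(H)<x\lambda\,t\sqrt{\ln d}$ is a subgraph of a member of $\mathcal C$.
\end{thm}

A regular graph cannot confine its edges to a small set of vertices, and its lower tail is much thinner. Hendrey, Norin and Wood~\cite{HNW} showed that $f(H)$ is linear in $t$ for hypercubes, but superlinear for all $d$-regular graphs with $d/\ln t\to\infty$. Our last theorem describes the lower tail for regular graphs, including the point where it ends.

\begin{thm}\label{regular}
For every $\eps\in(0,1)$ there exists $K$ such that the following holds for all integers $d$ and $t\geq d+1$ and all real $\kappa$ with $1\leq\kappa\leq d/K$. If $H$ is a uniformly random $d$-regular graph on $[t]$, then:
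\begin{enumerate}[\upshape(a)]
\item $\PP\bigl(f(H)<(1-\eps)\lambda\,t\sqrt{\ln(d/\kappa)}\,\bigr)\leq e^{-\kappa td}$, and this probability is $0$ if $\kappa\geq\ln t$;
\item $\PP\bigl(f(H)\leq(1+\eps)\lambda\,t\sqrt{\ln(d/\kappa)}\,\bigr)\geq e^{-\kappa td}$ if $\kappa\leq\ln t$.
\end{enumerate}
\end{thm}

Taking $\kappa=d^{1-x^2+o(1)}$ shows that, for fixed $x\in(0,1)$ and $t\geq e^d$, the probability that $f(H)<x\lambda t\sqrt{\ln d}$ is $\exp(-td^{2-x^2+o(1)})$. Taking $\kappa=\ln t$ shows that the minimum of $f(H)$ over all $d$-regular graphs on $t$ vertices is
\[
(\lambda+o(1))\,t\sqrt{\ln(d/\ln t)}\qquad\text{as }d/\ln t\to\infty.
\]
Taking $\kappa=\min\{\ln t,\sqrt d\}$ shows that, as $d\to\infty$, the formula of Myers and Thomason holds for every $d$-regular graph if and only if $\ln\ln t=o(\ln d)$.

\section{The Proof}

Let $\xi=1.256\ldots$ attain the maximum that defines $\lambda$, and let $p:=1-e^{-\xi}=0.715\ldots$, so that $\lambda=p/\sqrt\xi$. Given a large real number $k$, let $L:=\lfloor\xi^{-1}\ln k\rfloor+1$. Then
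\begin{equation}\label{L}
(1-p)^{L-1}\geq 1/k\qquad\text{and}\qquad \xi^{-1}\ln k<L\leq\ln k.
\end{equation}

The following definitions are adapted from \cite{NRTW}. Fix integers $n\leq N$, and let $r:=\lceil N/n\rceil\leq 2N/n$. A \emph{blob} is a non-empty subset of $[n]$ with at most $L$ elements. There are at most $n^L$ blobs. A \emph{blobbing} is a sequence $B=(B_1,\dots,B_t)$ of blobs with $\sum_v|B_v|\leq N$, in which each element of $[n]$ appears at most $r$ times. A pair $uv\in\binom{[t]}2$ is \emph{light} if $|B_u||B_v|<L$. Given a graph $G_0$ on $[n]$, a light pair $uv$ is \emph{good} if $B_u$ and $B_v$ are disjoint and no edge of $G_0$ joins them. Write $\Light(B)$ and $\Good(B)$ for the sets of light and good pairs.

A \emph{weighting} is a function $\omega:\binom{[t]}2\to[0,1]$, extended additively to sets of pairs. Its \emph{complexity} is the least number of classes in a partition of $[t]$ such that $\omega(uv)$ depends only on the classes of $u$ and $v$. The complexity is always at most $t$.

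The first lemma finds a host in which every blobbing has a fair share of good pairs, as measured by a prescribed weighting. It is important that the error term depends only logarithmically on the complexity.

\begin{lem}\label{host}
Let $k$ be sufficiently large, let $k\leq n\leq N$, and let $\omega$ be a weighting of complexity $Q$. Let $\Lambda:=\ln(4Qn^L)$. Then there is a graph $G_0$ on $[n]$ such that:
\begin{enumerate}[\upshape(i)]
\item for every graph $H$ on $[t]$ with $f(H)<(1-\frac{11}k)pN$, there is a blobbing in which no edge of $H$ is good;
\item every blobbing $B$ satisfies $\omega(\Good(B))\geq\frac1{4k}\,\omega(\Light(B))-5Lrt\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Include each pair of $[n]$ in $G_0$ independently with probability $p$. Partition a set of size $N$ into sets $I_1,\dots,I_n$ of size at most $r$. Let $G$ be the graph on this set in which $I_i$ is completely joined to $I_j$ for each $ij\in E(G_0)$, and there are no other edges. The number of edges of $G$ has mean at least $pN(N-r)/2$ and variance at most $n^2r^4/8\leq2N^4/n^2$. By Chebyshev's inequality, with probability at least $\frac79$ the average degree of $G$ is at least
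\[
p(N-r)-6N/n\geq(1-\tfrac{11}k)pN.
\]

This event implies (i). Indeed, $H$ is then a minor of $G$, with branch sets $X_v$, say. Let $B_v:=\{i:X_v\cap I_i\neq\emptyset\}$, and if this set has more than $L$ elements then replace it by any $L$ of them. The result is a blobbing. If an edge $uv$ of $H$ is light, then neither $B_u$ nor $B_v$ was truncated, so an edge of $G$ between $X_u$ and $X_v$ gives an edge of $G_0$ between $B_u$ and $B_v$. Hence $uv$ is not good.

For (ii), define a \emph{configuration} to be a set $S\subseteq[t]$ together with pairwise disjoint blobs $(B_v:v\in S)$. Let $a$ and $b$ be the total weights of its light pairs and of its good pairs. Since the blobs are disjoint, the light pairs are good independently, each with probability at least $1/k$ by \eqref{L}. As $1-e^{-z}\geq z/2$ for $z\in[0,1]$, we have $\EE e^{-b}\leq e^{-a/2k}$. By Markov's inequality,
\begin{equation}\label{config}
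b\geq \frac a{2k}-|S|\Lambda
\end{equation}
fails with probability at most $e^{-|S|\Lambda}$. Whether \eqref{config} holds depends only on $G_0$ and on the classes and blobs of the vertices in $S$. For $|S|=j$ there are at most $(Qn^L)^j$ choices for these classes and blobs. So the probability that \eqref{config} fails for some configuration is at most $\sum_{j\geq1}4^{-j}=\frac13$. We can therefore fix $G_0$ satisfying (i), and satisfying \eqref{config} for every configuration.

Now let $B$ be a blobbing. Each of its blobs meets at most $Lr$ others. Select each vertex of $[t]$ independently with probability $\sigma:=1/(4Lr)$, and let $S$ be the set of selected vertices whose blob meets the blob of no other selected vertex. Then $S$ defines a configuration. If $B_u\cap B_v=\emptyset$, then
\[
\tfrac12\sigma^2=(1-2Lr\sigma)\sigma^2\leq\PP(u,v\in S)\leq\sigma^2.
\]
At most $Lrt$ pairs have intersecting blobs. Taking expectations in \eqref{config} gives
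\[
\sigma^2\,\omega(\Good(B))\geq\frac{\sigma^2}{4k}\bigl(\omega(\Light(B))-Lrt\bigr)-\sigma t\Lambda,
\]
and (ii) follows on dividing by $\sigma^2$.
\end{proof}

For given $t,k,n,N$, fix one such graph $G_0$ for each weighting $\omega$, and call it the \emph{host} of $\omega$. We shall repeatedly replace $\omega$ by a weighting whose value on $uv$ is determined by $\omega(uv)$ and the blobs $B_u,B_v$ of some blobbing. Each replacement multiplies the complexity by at most $n^L$.

\begin{proof}[Proof of Theorem~\ref{containers}]
Let $D:=x\lambda t\sqrt{\ln d}$. If $x\geq1$, take $\mathcal C:=\{K_t\}$. Every graph $H$ on $[t]$ has $f(H)\geq t-2\geq\lambda t$, as $K_{t-1}$ shows. So if $x<1/\sqrt{\ln d}$, take $\mathcal C:=\emptyset$. Now assume that $1/\sqrt{\ln d}\leq x<1$, and let
\[
k:=\frac d{\ln^6d},\qquad \eta:=\frac1{\ln^2d},\qquad N:=\Bigl\lceil\Bigl(1+\frac{12}k\Bigr)\frac Dp\Bigr\rceil,\qquad n:=\min\{N,d^3\}.
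\]
Then $t/2\leq N\leq t\sqrt{\ln d}$, and $n\geq k$, and $(1-\frac{11}k)pN\geq D$. We identify a graph on $[t]$ with the weighting that is the indicator of its edge set.

Given $H$ with $f(H)<D$, run the following process, starting with $\Gamma:=K_t$. By Lemma~\ref{host}(i) applied to the host of $\Gamma$, choose a blobbing $B$ in which no edge of $H$ is good. If $\Gamma$ has at most $\eta t^2$ light edges, then stop and output $\Gamma$. Otherwise, delete all good pairs from $\Gamma$ and repeat. At all times $H$ is a subgraph of $\Gamma$.

We show by induction that each deletion removes at least $\eta t^2/8k$ edges. If this is true of the earlier deletions, then there were at most $s:=\lfloor4k/\eta\rfloor$ of them. So the current graph has complexity at most
\begin{equation}\label{complexity}
n^{Ls}\leq\exp(12d/\ln^2d).
\end{equation}
By Lemma~\ref{host}(ii), it suffices to check that $40kLr\Lambda\leq\eta t$. If $n=N$, then $r=1$ and $Q\leq t\leq2d^3$. Thus $\Lambda\leq4\ln^2d$, and $40kLr\Lambda\leq160d/\ln^3d\leq\eta t$. If $n=d^3$, then $r\leq2t\sqrt{\ln d}/d^3$, and $\Lambda\leq d$ by \eqref{complexity}. Thus $40kLr\Lambda\leq t/d\leq\eta t$.

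Hence the process stops after at most $s$ deletions. Let $\mathcal C$ be the set of all outputs, over all choices of $H$. An output is determined by the sequence of blobbings used in the deletions, and there are at most $n^{Lt}$ blobbings. By \eqref{complexity},
\[
|\mathcal C|\leq2n^{Lts}\leq\exp(td/\ln d).
\]

Finally, consider an output $\Gamma$ and the blobbing $B$ at which the process stopped. The number of pairs that are not light is at most $L^{-1}\sum_{u<v}|B_u||B_v|\leq N^2/2L$. By \eqref{L} and $\lambda=p/\sqrt\xi$,
\[
|E(\Gamma)|\leq\eta t^2+\frac{N^2}{2L}\leq\frac{x^2t^2}{\ln d}+\bigl(1+O(1/k)\bigr)\frac{\ln d}{\ln k}\cdot\frac{x^2t^2}2\leq(1+7\theta)\frac{x^2t^2}2,
\]
since $\ln d/\ln k=1+(6+o(1))\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $m:=td/2$ and $D:=x\lambda t\sqrt{\ln d}$.

For the upper bound, let $y:=(1+4\theta)x$. As above, we may assume that $x\geq1/\sqrt{\ln d}$, and we may also assume that $y<1$. Let $M:=\lfloor(1+7\theta)x^2t^2/2\rfloor$ and $M':=\binom{\lfloor yt\rfloor}2$. Since $y^2\geq(1+8\theta)x^2$ and $yt\geq d/\sqrt{\ln d}$, we have $M'\geq(1+\frac\theta2)M$. By Theorem~\ref{containers}, the number of graphs $H$ on $[t]$ with $m$ edges and $f(H)<D$ is at most
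\[
e^{td/\ln d}\binom Mm\leq\Bigl(1+\frac\theta2\Bigr)^m\binom Mm\leq\binom{M'}m,
\]
as required.

For the lower bound, let $y:=(1-\eps)x-5/\sqrt{\ln d}$. Suppose that all the edges of $H$ lie in the subgraph $H'$ induced by the first $\lfloor yt\rfloor=:zt$ vertices. Then $0<z\leq y<1$, and $H'$ has average degree $d/z$. Since $z\sqrt{\ln(1/z)}\leq\frac12$, Theorem~\ref{TW} gives
\[
f(H')\leq(1+\eps)\lambda\,zt\sqrt{\ln(d/z)}\leq(1+\eps)\lambda t\bigl(y\sqrt{\ln d}+\tfrac12\bigr)\leq D-\tfrac92\lambda t<D-2t.
\]
Deleting at most $t$ vertices from a graph with average degree greater than $2t$ lowers its average degree by at most $2t$. The deleted vertices can serve as branch sets for the vertices of $H$ outside $H'$. Hence $f(H)\leq f(H')+2t<D$.

The last assertion holds because $\pi(y)\geq\bigl(\bigl(\binom{\lfloor yt\rfloor}2-m\bigr)/\binom t2\bigr)^m=(y-o(1))^{td}$ for fixed $y\in(0,1)$ and $d=o(t)$.
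\end{proof}

Note that Theorem~\ref{containers} also makes Theorem~\ref{NRTW} resilient. Fix $\rho,\eps\in(0,1)$, and let $x:=(1-\eps)\sqrt\rho$. For large $d$, each member of $\mathcal C$ has edge density at most $(1-\eps)\rho$. By Hoeffding's inequality for the hypergeometric distribution, it contains at least $\rho td/2$ edges of $H\in\mathcal G(t,td/2)$ with probability at most $\exp(-\eps^2\rho^2td)$. So with probability $1-e^{-\Omega(td)}$, \emph{every} spanning subgraph $H'$ of $H$ with at least $\rho td/2$ edges satisfies $f(H')\geq(1-\eps)\lambda t\sqrt{\rho\ln d}$.

\section{Regular Graphs}

Throughout this section, let $m:=td/2$. We start with a crude count.

\begin{lem}\label{count}
Let $j$ be a positive integer with $8dj\leq t$. At least $(j/e^2)^m$ of the $d$-regular graphs on $[t]$ are the disjoint union of a graph with at most $3d$ vertices and bipartite graphs with at most $4dj$ vertices each. Moreover, for every $t\geq d+1$, the number of $d$-regular graphs on $[t]$ is between $(e^{-5}t/d)^m$ and $(et/d)^m$.
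\end{lem}

\begin{proof}
Write $t=t_0+2dJ$ with $d+1\leq t_0\leq3d$, and fix a $d$-regular graph on $t_0$ of the vertices. Since $J\geq j$, we can write $J$ as a sum of integers $j_i$ with $j\leq j_i<2j$. Split the other vertices into blocks of sizes $2dj_i$. In the $i$-th block, represent each vertex of $K_{d,d}$ by a fixed set of $j_i$ vertices, and each edge by an arbitrary perfect matching between the corresponding sets. The number of outcomes is
\[
\prod_i(j_i!)^{d^2}\geq(j/e)^{Jd^2}\geq(j/e^2)^m,
\]
since $m-\frac32d^2\leq Jd^2\leq m$ and $j^{3d^2/2}\leq e^{3jd^2/2}\leq e^m$.

The lower bound in the second statement is trivial if $t<8d$, and otherwise follows by taking $j:=\lfloor t/8d\rfloor\geq t/16d$. The upper bound holds since $\binom{\binom t2}m\leq(et/d)^m$.
\end{proof}

For Theorem~\ref{regular}(a), the containers have to be exponentially sparse, and the set of light pairs changes from step to step. So we replace the graph $\Gamma$ by a probability distribution on pairs, and update it by multiplicative weights.

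\begin{proof}[Proof of Theorem~\ref{regular}(a)]
Let $R:=d/\kappa\geq K$, where $K$ is sufficiently large in terms of $\eps$. Let $D:=(1-\eps)\lambda t\sqrt{\ln R}$ and
\[
\gamma:=\frac\eps3,\qquad k:=R^{1-\eps},\qquad h:=\kappa R^{\eps/4},\qquad N:=\Bigl\lceil\Bigl(1+\frac{12}k\Bigr)\frac Dp\Bigr\rceil.
\]
Since $D/p=t\sqrt{(1-\eps)\xi^{-1}\ln k}$, we have $k\leq t\leq N\leq(1-\gamma)t\sqrt L$. Also $(1-\frac{11}k)pN\geq D$.

Let $H$ be a $d$-regular graph on $[t]$ with $f(H)<D$. In any blobbing, a pair $uv$ that is not light has $|B_u|+|B_v|\geq2\sqrt L$, whereas
\[
\sum_{uv\in E(H)}(|B_u|+|B_v|)\leq dN\leq(1-\gamma)m\cdot2\sqrt L.
\]
So at least $\gamma m$ edges of $H$ are light.

First suppose that $\ln t\leq h$, which includes the case $\kappa\geq\ln t$. Here a first moment argument of the kind used in \cite{MT05} suffices. Apply Lemma~\ref{host} with $n:=N$ and with $\omega$ the indicator of $E(H)$. Then $r=1$ and $\Lambda\leq3L\ln t$. Applying (ii) to the blobbing given by (i), we obtain $\gamma m/4k\leq15L^2t\ln t$. Hence
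\[
\gamma d\leq120kL^2h\leq120\,dR^{-3\eps/4}\ln^2R,
\]
which is false for large $K$. So no such $H$ exists.

Now suppose that $\ln t>h$. Let $n:=\lceil e^h\rceil$, so that $k\leq n\leq N$ and $r\leq2t\sqrt L\,e^{-h}$. Let $T:=\binom t2$. For a probability distribution $\mu$ on $\binom{[t]}2$, let $\mu^*$ be its maximum value, and let
\[
\Phi(\mu):=\frac1m\sum_{uv\in E(H)}\ln\bigl(T\mu(uv)\bigr).
\]
Start with the uniform distribution, for which $\Phi=0$. While $\Phi(\mu)<10\kappa$, take the host of the weighting $\mu/\mu^*$, choose a blobbing $B$ in which no edge of $H$ is good, and update $\mu$ as follows.
\begin{enumerate}[(1)]
\item If $\mu(\Light(B))<\gamma/2$, then double the mass of each light pair and renormalise.
\item Otherwise, set the mass of each good pair to zero and renormalise.
\end{enumerate}
Edges of $H$ always have positive mass, so this is well defined.

A step of type (1) increases $\Phi$ by at least $\gamma\ln2-\gamma/2\geq\gamma/6$, and increases $\ln\mu^*$ by at most $\ln2$. A step of type (2) increases $\Phi$ by $-\ln(1-\mu(\Good(B)))$, and increases $\ln\mu^*$ by no more than this. So at the start of each step,
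\[
\ln(T\mu^*)\leq6\Phi(\mu)/\gamma\leq60\kappa/\gamma\leq h/2.
\]

We show by induction that each step increases $\Phi$ by at least $\gamma/16k$. If this is true of the earlier steps, then there were fewer than $s:=\lceil160k\kappa/\gamma\rceil$ of them, so $\Lambda\leq\ln(4n^{Ls})$. As $\kappa\leq h$ and $R\leq h^{4/\eps}$, each of $k$, $L$, $s$ and $\Lambda$ is bounded by a polynomial in $h$ that depends only on $\eps$. In a step of type (2), Lemma~\ref{host}(ii) therefore gives
\[
\mu(\Good(B))\geq\frac\gamma{8k}-5Lrt\Lambda\mu^*\geq\frac\gamma{8k}-30L^{3/2}\Lambda e^{-h/2}\geq\frac\gamma{16k}.
\]
This completes the induction, and the process stops after at most $s$ steps.

The final distribution is determined by the sequence of blobbings. Since $Ls\ln n=O(\gamma^{-1}\kappa dR^{-3\eps/4}\ln R)$, the number of final distributions, over all $H$, is at most $2n^{Lts}\leq e^{\kappa m}$. Fix one of them, say $\mu$. The sum of $\prod_{uv\in E}\mu(uv)$ over all sets $E$ of $m$ pairs is at most $1/m!$. So the number of graphs $H$ with $m$ edges for which $\Phi(\mu)\geq10\kappa$ is at most
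\[
(Te^{-10\kappa})^m/m!\leq(e^{1-10\kappa}t/d)^m.
\]
By Lemma~\ref{count}, the probability in question is at most $e^{(6-9\kappa)m}\leq e^{-\kappa td}$.
\end{proof}

For Theorem~\ref{regular}(b), we show that the graphs in Lemma~\ref{count} are easy to force as minors. We use Mader's theorem~\cite{Mader72} that every graph with average degree at least $4j$, where $j$ is a positive integer, has a $j$-connected subgraph. We also use the following two results. Write $|G|$ for the number of vertices of $G$.

\begin{lem}[{\cite[Lemma~1.5]{TW}}]\label{minimal}
Let $a$ and $b$ be real numbers with $1\leq b\leq a/2$. Every graph with average degree at least $2a$ has a minor $G$ such that $a|G|-ab<|E(G)|\leq a|G|$, the minimum degree of $G$ exceeds $a$, the connectivity of $G$ exceeds $b$, and every edge of $G$ lies in more than $a-1$ triangles.
\end{lem}

\begin{lem}[{\cite[Theorem~1.1]{FS09}}]\label{FS}
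Let $F$ be a bipartite graph with maximum degree $\Delta\geq1$, and let $\rho>0$. Then $F$ is a subgraph of every graph with at least $32\Delta\rho^{-\Delta}|F|$ vertices and edge density at least $\rho$.
\end{lem}

The next two lemmas find nearly complete minors. Their proofs follow the dense and sparse cases in \cite{Thomason01,TW}. Nearly complete minors were also studied, up to constant factors, by Nguyen~\cite{Nguyen}.

\begin{lem}\label{dense}
For every $\beta\in(0,\frac12)$ there exists $k_0$ such that the following holds for all $k\geq k_0$ and all integers $t\geq k_0$. Let $G$ be a graph with $n$ vertices, connectivity at least $\beta n$, and average degree $D$. Suppose that either
\begin{enumerate}[\upshape(i)]
\item $D\geq(1-q+\beta)n$ and $n\geq(1+\beta)\,t\sqrt{\ln k/\ln(1/q)}$ for some $q\in[\beta,1-\beta]$, or
\item $D\geq(1+\beta)\lambda\,t\sqrt{\ln k}$.
\end{enumerate}
Then $G$ has a $t$-vertex minor with at most $t^2/k$ non-edges.
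\end{lem}

\begin{proof}
If (ii) holds, let $q:=1-D/n+\beta^2/4$. Since $D\geq\beta n$, we have $1-q\geq(1-\frac\beta4)D/n$. Also $1-q\leq\lambda\sqrt{\ln(1/q)}$ by the definition of $\lambda$. It follows that (i) holds with $\beta^2/4$ in place of $\beta$. So assume (i). Below, implicit constants depend on $\beta$, and $o(\cdot)$ refers to $k_0\to\infty$.

By Menger's theorem, any two vertices are joined by at least $\beta n/2-1$ internally disjoint paths that have between $1$ and $2/\beta$ internal vertices. Call such paths \emph{short}. Put each vertex into a set $Z$ independently with probability $\beta/10$. By the Chernoff bound, we can fix $Z$ so that $|Z|\leq\beta n/8$ and any two vertices are joined by at least $\zeta n$ internally disjoint short paths with interior in $Z$, where $\zeta=\zeta(\beta)>0$.

Let $G':=G-Z$ and $n':=|G'|$. For $v\in V(G')$, let $q_v:=1-\deg_{G'}(v)/n'>0$. The average of the $q_v$ is at most $q-\frac34\beta$. Let
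\[
\ell:=\Bigl\lceil(1+\tfrac\beta8)\sqrt{\ln k/\ln(1/q)}\,\Bigr\rceil=\Theta(\sqrt{\ln k})\qquad\text{and}\qquad t':=\lceil(1+\tfrac\beta8)t\rceil.
\]
Then $t'\ell\leq n'$. Choose pairwise disjoint sets $A_1,\dots,A_{t'}$ of $\ell$ vertices of $G'$ uniformly at random. For a set $A$, let $\phi(A):=\frac1{n'}\sum q_v^{-\ell}$, summed over the vertices $v$ of $G'$ with no neighbour in $A$. Call $A$ \emph{typical} if $\phi(A)\leq\ell$ and $\sum_{v\in A}q_v\leq q\ell$. We have $\EE\phi(A_i)\leq1$, and $\sum_{v\in A_i}q_v$ has variance at most $\ell$. By the inequalities of Markov and Chebyshev, $A_i$ is typical with probability $1-O(1/\ell)$.

Condition on a typical $A_i$, and let $j\neq i$. Viewed as a sequence, $A_j$ takes each value with probability at most $(2/n')^\ell$. If $A_j$ is typical, then $1\leq q^{\ell^2}\prod_{v\in A_j}q_v^{-\ell}$ by the AM--GM inequality. Summing over all sequences of vertices with no neighbour in $A_i$, the probability that $A_j$ is typical and has no edge to $A_i$ is at most
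\[
2^\ell q^{\ell^2}\phi(A_i)^\ell\leq(2\ell)^\ell k^{-1-\beta/4}=o(1/k).
\]
By Markov's inequality, there is an outcome with $t$ typical sets among which at most $t^2/k$ pairs are non-adjacent.

It remains to make these sets connected, one at a time, using unused vertices of $Z$. While at most $\zeta n/2$ vertices of $Z$ are used, every vertex has at least $\zeta n/2$ unused neighbours in $Z$, and any two vertices are joined by a short path whose interior is unused and in $Z$. By the first property, we can greedily choose $O(\ln\ell)$ unused vertices that dominate $A_i$. By the second, we can connect these vertices using $O(\ln\ell)$ more. In total we use $O(t\ln\ell)=o(t\ell)=o(n)$ vertices, so the procedure succeeds.
\end{proof}

Note that Lemma~\ref{dense} limits what one host can achieve. Fix $\beta$ and $x\in(0,1)$, and let $G$ have connectivity at least $\beta|G|$ and average degree at least $x\lambda t\sqrt{\ln d}$. Then $G$ has a $t$-vertex minor with at most $t^2d^{-x^2+o(1)}$ non-edges. For $t\geq3d$, a graph $H\in\mathcal G(t,td/2)$ avoids all these non-edges, and so is a minor of $G$, with probability at least $\exp(-td^{1-x^2+o(1)})$.

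\begin{lem}\label{pieces}
For every $\eps\in(0,1)$ there exists $k_0$ such that the following holds for all $k\geq k_0$ and all integers $t\geq k_0$. Every graph with average degree at least $(1+\eps)\lambda\,t\sqrt{\ln k}$ has a minor with at least $t$ vertices whose vertex set can be partitioned into at most $30$ sets, each spanning at most $t^2/k$ non-edges.
\end{lem}

\begin{proof}
Let $G$ be the minor given by Lemma~\ref{minimal} with $2a:=(1+\eps)\lambda t\sqrt{\ln k}$ and $b:=\eps a/4$. Since $|G|>a$, the average degree of $G$ is at least $(1-\frac\eps4)2a\geq(1+\frac\eps2)\lambda t\sqrt{\ln k}$. Let $C$ be a sufficiently large absolute constant. If $|G|\leq Ca$, then Lemma~\ref{dense}(ii) applies with $\beta:=\eps/4C$. So assume that $|G|>Ca$.

Call a non-empty set a \emph{piece} if it has at most $4a$ vertices and induces a subgraph with minimum degree at least $a/3$. By Mader's theorem, a piece contains a subgraph with connectivity at least $a/13\geq\lambda t\sqrt{\ln k}/26$. By Lemma~\ref{dense}(ii) with $\beta:=1/52$, this subgraph has a $\lceil t/30\rceil$-vertex minor with at most $t^2/k$ non-edges. So we are done if there are $30$ disjoint pieces.

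Otherwise, let $U$ be the union of a maximal family of disjoint pieces, so $|U|\leq120a$. Let $W$ be the set of vertices outside $U$ with degree at most $4a$. Then $|W|\geq|G|/2-|U|\geq(C/2-120)a$. Each $v\in W$ has more than $a/2$ neighbours in $U$, since otherwise its neighbours outside $U$ would form a piece, by the triangle condition.

Let $q:=e^{-49}$. Consider the vertices $v\in W$ in turn, and let $Y$ be the original neighbourhood of $v$ in $U$. If some $u\in Y$ currently has more than $q|Y|/3$ non-neighbours in $Y\setminus\{u\}$, then contract $v$ into $u$. This adds more than $qa/6$ edges inside $U$. There are at most $7200a^2$ pairs inside $U$ and $C$ is large, so for some $v$ there is no such $u$. At that moment, $Y$ induces a minor of $G$ with minimum degree at least $(1-q/3)|Y|-1$, and hence with connectivity at least $|Y|/2$. Moreover $|Y|>a/2\geq\lambda t\sqrt{\ln k}/4$, and $\lambda/4>(1+q/3)/7$. So Lemma~\ref{dense}(i) applies with $\beta:=q/3$, and completes the proof.
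\end{proof}

\begin{proof}[Proof of Theorem~\ref{regular}(b)]
Let $R:=d/\kappa\geq K$, where $K$ is sufficiently large in terms of $\eps$. If $\kappa\leq\ln^2d$, then $\ln R\geq(1-\frac\eps4)\ln d$, and the probability is $1$ by Theorem~\ref{TW}. So assume that $\kappa>\ln^2d$. Then $\kappa$ is large, $d<e^{\sqrt\kappa}$ and $t\geq e^\kappa$. Let
\[
j:=\lceil e^{-\kappa/2}t/d\rceil\leq2e^{-\kappa/2}t/d.
\]
By Lemma~\ref{count}, $H$ has the form described there with probability at least $e^{-(\kappa/2+3)m}\geq e^{-\kappa td}$. We show that every such $H$ has $f(H)\leq(1+\eps)\lambda t\sqrt{\ln R}$.

Let $H_0$ be the part of $H$ with at most $3d$ vertices. Replace it by the graph on $V(H_0)\times\{0,1\}$ in which $(u,0)$ is adjacent to $(v,1)$ if $u=v$ or $uv\in E(H_0)$. The resulting graph $H^+$ is bipartite and contains $H$ as a minor. It has at most $t+3d$ vertices and maximum degree at most $d+1$, and each of its components has at most $6dj\leq12e^{-\kappa/2}t$ vertices.

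Let $G$ have average degree at least $(1+\eps)\lambda t\sqrt{\ln R}$. Let $k:=R\ln R$ and $t^*:=\lceil(1+\frac\eps4)t\rceil$. Then $G$ has average degree at least $(1+\frac\eps4)\lambda t^*\sqrt{\ln k}$. Let $M$ be the minor of $G$ given by Lemma~\ref{pieces} with parameters $\frac\eps4$, $k$ and $t^*$. Embed the components of $H^+$ in $M$ one at a time. At every stage at least $\eps t/5$ vertices of $M$ are unused, so at least $\eps t/150$ unused vertices lie in one of the $30$ sets. These vertices induce a graph with edge density at least $1-O(\eps^{-2}/k)\geq e^{-1/(10R)}$. Since $(d+1)/10R\leq\kappa/5$ and
\[
32(d+1)\,e^{\kappa/5}\cdot12e^{-\kappa/2}t\leq\eps t/150,
\]
Lemma~\ref{FS} embeds the next component. Thus $H^+$ is a subgraph of $M$, and $H$ is a minor of $G$.
\end{proof}

One range remains open. The two arguments of $\pi$ in Theorem~\ref{main} are asymptotically equal when $x\sqrt{\ln d}\to\infty$, but not when $x\sqrt{\ln d}$ is bounded. This is the range in which $f(H)$ is linear in $t$. For each large constant $A$, and $t$ much larger than $d$, Theorem~\ref{main} shows only that $\PP(f(H)<At)=(\Theta(A)/\sqrt{\ln d})^{td}$. Is there a function $\varphi$ such that this probability is $((\varphi(A)+o(1))/\sqrt{\ln d})^{td}$ for every $A>1$, and if so, what is it?

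\end{document}
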